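\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sG}{\mathscr G}
\newcommand{\sB}{\mathscr B}
\newcommand{\sP}{\mathscr P}
\newcommand{\sW}{\mathscr W}
\newcommand{\me}{\mathsf e}
\newcommand{\mf}{\mathsf f}
\newcommand{\mh}{\mathsf h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Lieb--Thirring inequalities below the first moment]{The Lieb--Thirring inequality for the real parts of eigenvalues fails below the first moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

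\begin{abstract}
Frank, Laptev, Lieb and Seiringer proved in 2006 that the eigenvalues of $-\Delta+V$ in $\R^d$, with $V$ complex, satisfy
\[
\sum_{\Re\lambda_j<0}(-\Re\lambda_j)^\gamma\le L_{\gamma,d}\int_{\R^d}(\Re V)_-^{\gamma+d/2}\,dx
\]
for $\gamma\ge1$, and conjectured that this holds for all the exponents allowed for real potentials. We show that for every $d\ge2$ and every $0\le\gamma<1$ the inequality is false, whatever the constant. Their range $\gamma\ge1$ is therefore optimal. The counterexamples are smooth and compactly supported, and the eigenvalues that violate the bound lie arbitrarily close to the negative real axis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1976 Lieb and Thirring \cite{LT} proved that the negative eigenvalues of a Schr\"odinger operator $-\Delta+V$ in $L^2(\R^d)$ with a real potential satisfy
\begin{equation}\label{LT}
\sum_j|\lambda_j|^\gamma\le L_{\gamma,d}\int_{\R^d}V_-^{\gamma+d/2}\,dx .
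\end{equation}
With the endpoint results of Cwikel, Lieb, Rozenblum and Weidl, this holds for $\gamma\ge1/2$ if $d=1$, for $\gamma>0$ if $d=2$, and for $\gamma\ge0$ if $d\ge3$, see \cite{FLW}. Thirty years later Frank, Laptev, Lieb and Seiringer showed that for $\gamma\ge1$ self-adjointness is not needed. For complex $V$, with eigenvalues repeated according to algebraic multiplicity, they proved
\begin{equation}\label{F1}
\sum_{\Re\lambda_j<0}(-\Re\lambda_j)^\gamma\le L_{\gamma,d}\int_{\R^d}(\Re V)_-^{\gamma+d/2}\,dx ,
\end{equation}
and deduced that, for every $\varkappa>0$,
\begin{equation}\label{F2}
\sum_{|\Im\lambda_j|\le-\varkappa\Re\lambda_j}|\lambda_j|^\gamma\le L_{\gamma,d}(\varkappa)\int_{\R^d}(\Re V)_-^{\gamma+d/2}\,dx .
\end{equation}
These are Theorem 1(1) and Corollary 1(2) in \cite{FLLS}. Immediately after that corollary the authors conjecture that their estimates hold in the whole range of \eqref{LT}.

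In this paper we settle the conjecture for \eqref{F1} and \eqref{F2} in all dimensions $d\ge2$: \emph{for no $\gamma<1$ does either inequality hold with a finite constant.} More precisely, given $\ve>0$, for all small $E>0$ we construct $V\in C_c^\infty(\R^d)$ with
\[
(\Re V)_-\le C_d,\qquad \int_{\R^d}(\Re V)_-^{d/2}\,dx\le E^{-\ve},
\]
such that $-\Delta+V$ has at least $E^{-1+\ve}$ distinct eigenvalues near the interval $[-E,-E/2]$. See Theorem \ref{T:main} and Corollary \ref{C:main}. By \eqref{F1} with $\gamma=1$, there cannot be more than $CE^{-1-\ve}$ of them.

\vskip 0.3cm

We recall what was known. The proof of \eqref{F1} compares sums of eigenvalues with those of $-\Delta+\Re V$, and it uses the convexity of $t\mapsto t_-^\gamma$. The abstract version of Bruneau and Ouhabaz \cite{BO} also requires $\gamma\ge1$. The paper \cite{FLLS} contains a second family of estimates, with $|V|$ in the right-hand side, which was developed in \cite{DHK}. Cuenin and Frank \cite{CF} list its extension to $\gamma<1$ as an open problem. The bounds in \cite{FS,Fr} allow $\gamma<1$, but they involve a higher power of the norm of the whole potential. The counterexamples in \cite{Bo,BS,BP1} concern eigenvalues in the right half-plane, which do not enter \eqref{F1}. Closest to our subject is the work of B\"ogli and Petpradittha \cite{BP2}. With the range $\gamma<1$ in view, they consider a counting estimate for abstract non-self-adjoint operators and give a counterexample. We know of no published proof or disproof of \eqref{F1} for an exponent $\gamma<1$ in the range of \eqref{LT}.

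Our construction is easiest to describe on a graph. Take two identical stars, each made of $J$ half-lines, and give the $j$-th half-line a constant imaginary potential. This costs nothing in \eqref{F1}. In the variable $z=-\lambda$ the Dirichlet-to-Neumann map of a half-line is a square root, with a horizontal cut. The map of a star is thus holomorphic outside a comb with $J$ teeth. Join the two centres by a segment carrying a fixed complex potential that reverses the sign of $f'/f$, up to an error $O(z^M)$. The two stars then cancel each other, and every small $z$ is almost an eigenvalue. Very weak potentials on the half-lines of one star now suffice to prescribe exact eigenvalues. Their number is limited only by the Green function of the complement of the comb. If the heights of the teeth form a fine geometric progression, this domain behaves almost like a half-plane, and $J=O(\log(1/E))$ teeth leave room for $E^{-1+\ve}$ eigenvalues near $-E$. For $d\ge2$ the half-lines can be replaced by disjoint thin cones.

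Several of the ideas have a history. Prescribing eigenvalues through the zeros of an analytic function that is very flat at a boundary point goes back to Pavlov \cite{Pa}. The representation of the Weyl function as a Laplace transform is the basis of Simon's inverse theory \cite{Si}, and we need only its first order term. The sign-reversing segment imitates the negative impedance converter of circuit theory and the complementary media of \cite{PR}. We obtain it by the controllability method of \cite{JS,JK}. The main new ingredient is the comb, which is what allows us to reach every $\gamma<1$.

\vskip 0.3cm

The paper has five further sections. In Section \ref{S:conv} we construct the sign-reversing potential. Section \ref{S:comb} contains the function theory of the comb. In Section \ref{S:dom} we build a domain in $\R^d$ and reduce its eigenvalue problem to a scalar equation, which we solve in Section \ref{S:fix}. In Section \ref{S:main} we pass to the whole space and prove the main results.

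\subsection{Notation}
We write $t_\pm=\max\{\pm t,0\}$. Square roots and powers are principal ones. The letters $c,C$ denote positive constants that may change from line to line. Inner products are linear in the first argument, and $\psi^T$ is the transpose without conjugation.

\section{A potential that reverses the logarithmic derivative}\label{S:conv}

The \emph{transfer matrix} of a bounded potential $q$ on a compact interval sends the values of $(f,f')$ at the left endpoint to those at the right endpoint, for solutions of $f''=(q+z)f$. It is entire in $z$ and has determinant one. Let
\[
\me=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
\mf=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
\mh=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad A=\me+z\mf .
\]
The constant potential $b\in\CC$ on an interval of length $t$ has transfer matrix $e^{t(A+b\mf)}$.

\begin{proposition}\label{P:conv}
For every $M\in\mathbb N$ there exist $a,C>0$ and a function $q:\R\to\CC$, supported in $[-a,a]$ and with $|q|\le1$, whose transfer matrix $T_R(z)$ on $[-R,R]$ satisfies
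\begin{equation}\label{conv}
\|T_R(z)-i\mh\|\le CR^2|z|^M\qquad\text{for } R\ge a+1,\quad R^2|z|\le1 .
\end{equation}
\end{proposition}

\begin{proof}
Modulo $z^M$, transfer matrices belong to the Lie group $\mathbb G=SL_2(\CC[z]/(z^M))$. This group is connected, since $g(sz)$, $0\le s\le1$, joins $g(z)$ to $SL_2(\CC)$. Its Lie algebra $\mathfrak g$ is generated by $\CC\me$, $\CC\mf$ and $\CC z\mf$. Indeed $[\me,z\mf]=z\mh$, and brackets with $z\mh$ raise the degree. Let $\mathscr S\subset\mathbb G$ be the semigroup generated by $e^{t(A+b\mf)}$, $t>0$, $b\in\CC$. It consists of the transfer matrices of step potentials. We claim that $\mathscr S=\mathbb G$.

The real Lie algebra generated by the matrices $A+b\mf$ contains $A$ and $\CC\mf$. For all $b\in\CC$ it then contains
\[
[A,b\mf]=b\mh,\qquad [b\mh,A]=2b(\me-z\mf),\qquad [\mh,b(\me-z\mf)]=2b(\me+z\mf),
\]
so it equals $\mathfrak g$. By the accessibility theorem \cite{JS}, if a set generates the Lie algebra of a Lie group, then the finite products of elements $e^{tY}$, with $t>0$ and $Y$ in that set, form a set with nonempty interior. Hence $\mathscr S$ contains a nonempty open set $O$.

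Next, let $\mathfrak w$ be the set of $Y\in\mathfrak g$ such that $e^{tY}\in\overline{\mathscr S}$ for all $t\ge0$. By the Lie product formula it is a closed convex cone. If $\pm Y\in\mathfrak w$, then $\mathfrak w$ is invariant under conjugation by $e^Y$. Dividing $A+b\mf$ by $|b|\to\infty$ gives $\CC\mf\subset\mathfrak w$. Therefore
\[
e^{b\mf}Ae^{-b\mf}+b^2\mf=A-b\mh\in\mathfrak w ,
\]
and in the same way $\CC\mh\subset\mathfrak w$. Then $e^{b\mh}Ae^{-b\mh}=e^{2b}\me+e^{-2b}z\mf\in\mathfrak w$. Normalising and letting $\Re b\to\pm\infty$, we find $\CC\me,\ \CC z\mf\subset\mathfrak w$. Thus the closed subgroup $\overline{\mathscr S}\cap\overline{\mathscr S}{}^{-1}$ has Lie algebra $\mathfrak g$, and $\mathscr S$ is dense. For any $g\in\mathbb G$ the open set $O^{-1}g$ meets $\mathscr S$, whence $g\in\mathscr S$. The claim follows.

In particular, some step potential $q$ on an interval $[-a,a]$ has transfer matrix $T(z)=i\mh+O(z^M)$. Replacing $q(x)$ by $s^2q(sx)$ replaces $T(z)$ by a diagonal conjugate of $T(z/s^2)$, so we may assume $|q|\le1$. Extend $q$ by zero and put $t=R-a$. Then $T_R=e^{tA}Te^{tA}$. Since $\mh A=-A\mh$, we have $e^{tA}\mh e^{tA}=\mh$. Finally, $\|e^{tA}\|\le CR$ when $R^2|z|\le1$. This proves \eqref{conv}.
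\end{proof}

\section{Interpolation in the complement of a comb}\label{S:comb}

Fix $1/2<\beta<1$. A number $0<\theta<1/8$ will be chosen in Lemma \ref{L:green}. In this section $\theta$ and all constants depend only on $\beta$. For $0<\delta<1/10$, let $h_1,\dots,h_J$ be the number $0$ together with those numbers $\pm(1-\theta)^m$, $m=0,1,\dots$, whose modulus is at least $\theta\delta$. Thus $J\le C\log(1/\delta)$. We define
\[
\Gamma=\bigcup_{j=1}^J\{ih_j-t:\ t\ge0\},\qquad \sD=\CC\setminus\Gamma,\qquad \sD_0=\sD\cap\{|\zeta|<3\},
\]
and call the half-lines in $\Gamma$ the \emph{teeth}. The domain $\sD$ is simply connected, and
\begin{equation}\label{dense}
\operatorname{dist}(\zeta,\Gamma)\le2\theta|\zeta|\qquad\text{if }\Re\zeta\le0,\quad\delta\le|\zeta|\le1 .
\end{equation}
Let $\sG(\zeta,w)$ be the Green function of $\sD$, with singularity $-\log|\zeta-w|$, extended by zero to $\Gamma$.

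\begin{lemma}\label{L:green}
If $\theta$ is small enough, then for $\delta\le w\le5\delta/4$ one has
\[
\sG(\zeta,w)\le C\quad\text{if }|\zeta-\delta|\ge\delta/2,\qquad\quad
\sG(\zeta,w)\le C\delta^\beta\quad\text{if }|\zeta|\ge1 .
\]
\end{lemma}

\begin{proof}
The first bound follows by comparison with the Green function of $\CC\setminus(-\infty,0]$, which is $\log\big(|\sqrt\zeta+\sqrt w|^2/|\zeta-w|\big)$.

Let $u\le\sG(\cdot,w)$ be the Green function of $\sD\cap\{|\zeta|<1\}$ with pole $w$, extended by zero. It is continuous and subharmonic off $w$, and $S=\sup_{|\zeta|\ge2\delta}|\zeta|^\beta u(\zeta)$ is finite. We use Beurling's estimate \cite[Chapter III]{GM}: if a subharmonic function is at most $1$ in a disc of radius $r$, and vanishes on a continuum joining the boundary to a point within $sr$ of the centre, then its value at the centre is at most $C\sqrt s$. Applying it in the disc of centre $\zeta$ and radius $|\zeta|/2$, and using \eqref{dense}, we get
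\[
u(\zeta)\le C_0\sqrt\theta\,S|\zeta|^{-\beta}\qquad\text{for }\Re\zeta\le0,\quad|\zeta|\ge4\delta ,
\]
with $C_0$ absolute. For $2\delta\le|\zeta|\le4\delta$ the first bound gives $|\zeta|^\beta u\le C\delta^\beta$. In $\{\Re\zeta>0,\ |\zeta|>4\delta\}$ we compare $u$ with the harmonic function $\Re\zeta^{-\beta}$, which lies between $\cos(\pi\beta/2)|\zeta|^{-\beta}$ and $|\zeta|^{-\beta}$. The maximum principle yields
\[
\cos(\pi\beta/2)\,S\le C_0\sqrt\theta\,S+C\delta^\beta .
\]
We fix $\theta$ with $2C_0\sqrt\theta\le\cos(\pi\beta/2)$, and obtain $S\le C\delta^\beta$.

Now let $s(r)=\sup_{|\zeta|\ge r}\sG(\zeta,w)$ for $r\ge1/2$. By the maximum principle the supremum is attained on $|\zeta|=r$. In $\sD\cap\{|\zeta|<1\}$ the harmonic function $\sG-u$ is at most $s(1)$ times the harmonic measure of the unit circle in $\{|\zeta|<1\}\setminus(-1,0]$. On $|\zeta|=1/2$ this harmonic measure is at most an absolute constant $c_1<1$. Hence $s(1)\le s(1/2)\le C\delta^\beta+c_1s(1)$, which is the second bound.
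\end{proof}

Let $\sW\subset[\delta,5\delta/4]$ be any set of $N=\lfloor\delta^{-\beta}\rfloor$ points. For $w\in\sW$ let $b_w$ be a conformal map of $\sD$ onto the unit disc with $b_w(w)=0$, and put $B=\prod_{w\in\sW}b_w$. Since $|b_w|=e^{-\sG(\cdot,w)}$, we have $|B|\le1$, and $|B|\to1$ at every point of $\Gamma$. Lemma \ref{L:green} gives
\begin{equation}\label{B}
|B|\ge c\quad\text{for }|\zeta|\ge1,\qquad\quad |B|\ge e^{-CN}\quad\text{for }|\zeta-\delta|=\delta/2 .
\end{equation}

\begin{definition}
Let $\sP$ be the $N$-dimensional space of the functions $P(\zeta)=\sum_{w\in\sW}c_w/(\zeta-w)$, with norm
\[
\|P\|=\|P\|_{L^2(\Gamma)}+\sup_{|\zeta|\ge3}|\zeta P(\zeta)| .
\]
For $\Phi$ holomorphic in $\sD_0$, we denote by $\Pi\Phi\in\sP$ the sum of the principal parts of $\Phi/B$.
\end{definition}

Note that $\Pi(BP)=P$, and that $\Pi\Phi=0$ if and only if $\Phi$ vanishes on $\sW$.

For $P\in\sP$ the function $BP$ is bounded and holomorphic in $\sD$, and it is $O(1/|\zeta|)$ at infinity. By Fatou's theorem $B$ has boundary values a.e.\ on both sides of each tooth. Collapsing the contour in Cauchy's formula onto $\Gamma$, we obtain
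\begin{equation}\label{dec}
BP=\sum_{j=1}^Jg_j,\qquad g_j(\zeta)=\int_0^\infty\frac{\varphi_j(t)\,dt}{\zeta-ih_j+t},\qquad|\varphi_j(t)|\le|P(ih_j-t)| .
\end{equation}
Here $2\pi i\varphi_j$ is, up to sign, the jump of $BP$ across the $j$-th tooth. It depends linearly on $P$. In the first two estimates of the next lemma the loss is only a power of $J$, although $\sP$ has dimension $N$.

\begin{lemma}\label{L:Pi}
Let $\Phi$ be holomorphic in $\sD_0$, and let $P$ and $g_j$ be as in \eqref{dec}. Then
\begin{gather}
\|\Pi\Phi\|\le CJ^2\sup_{\sD_0}|\Phi|,\qquad\|\Pi(\Phi g_j)\|\le CJ^2\|P\|\sup_{\sD_0}|\Phi|,\label{Pi1}\\
\|\Pi\Phi\|\le CJe^{CN}\sup_{|\zeta-\delta|=\delta/2}|\Phi| .\label{Pi2}
\end{gather}
\end{lemma}

\begin{proof}
Remove from the square $\{|\Re\zeta|,|\Im\zeta|\le2\}$ the half-strips $\{\Re\zeta<s,\ |\Im\zeta-h_j|<s\}$. For small $s>0$ this leaves a closed polygon $\mathscr Q\subset\sD_0$, with $4J+4$ horizontal or vertical sides and with $\sW$ in its interior. On $\partial\mathscr Q$ we have $|B|\ge c$, by \eqref{B} and because $|B|\to1$ on $\Gamma$. For $\Psi$ holomorphic in $\sD_0$, the residue theorem gives
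\begin{equation}\label{res}
\Pi\Psi(\zeta)=\frac1{2\pi i}\int_{\partial\mathscr Q}\frac{\Psi(\xi)\,d\xi}{B(\xi)(\zeta-\xi)},\qquad\zeta\notin\mathscr Q .
\end{equation}
This applies on $\Gamma$ and for $|\zeta|\ge3$. The Cauchy integral maps $L^2$ of a line into $L^2$ of any other parallel or perpendicular line, with an absolute bound. This follows from Plancherel's theorem in the first case and from Hilbert's inequality in the second. Hence
\[
\|\Pi\Psi\|\le CJ\sum_{I\text{ side of }\mathscr Q}\|\Psi\|_{L^2(I)} .
\]
The same fact gives $\|g_j\|_{L^2(I)}\le C\|\varphi_j\|_{L^2}\le C\|P\|$. Taking $\Psi=\Phi$ and $\Psi=\Phi g_j$ proves \eqref{Pi1}.

For \eqref{Pi2} we replace $\mathscr Q$ in \eqref{res} by the disc $|\xi-\delta|\le\delta/2$. On $\Gamma$ and for $|\zeta|\ge3$, \eqref{B} then gives $|\Pi\Phi(\zeta)|\le Ce^{CN}\delta(\delta+|\zeta|)^{-1}\sup|\Phi|$, the supremum being taken over the circle. The estimate follows.
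\end{proof}

\section{The domain $\Omega$ and its Dirichlet-to-Neumann maps}\label{S:dom}

From now on we fix $d\ge2$, $1/2<\beta<1$ and an integer $n\ge2$. We take $q$ from Proposition \ref{P:conv} with $M=21n+1$. The remaining parameter $R$ is always assumed sufficiently large. Constants may depend on $d,\beta,n,q$, and on nothing else. We put
\begin{equation}\label{par}
\rho=R^{-4d-8},\qquad E=\rho^n,\qquad\delta=E/\rho,\qquad X=E^{-2},
\end{equation}
and use the comb of Section \ref{S:comb} for this $\delta$. Thus $J=O(\log R)$. For $\zeta\in\sD_0$ we write
\[
z=\rho\zeta,\qquad k_j=\sqrt{\rho(\zeta-ih_j)},\qquad\text{so that}\quad\Re k_j>0,\quad|k_j|\le2\sqrt\rho .
\]

Let $\Sigma\subset\R^{d-1}$ be a ball centred at the origin, with Dirichlet eigenvalues $\sigma_1<\sigma_2\le\cdots$. We fix its radius, depending only on $d$, so that $\sigma_2-\sigma_1\ge3$. In $\{\omega\in\mathbb S^{d-1}:\omega_1>1/2\}$ we choose open caps $S_1,\dots,S_J$ of geodesic radius $1/R$ with disjoint closures. This is possible because $d\ge2$ and $J=O(\log R)$. Let $\mu_1<\mu_2\le\cdots$ be the Dirichlet eigenvalues of such a cap, and let $Y_{j\ell}$ be real orthonormal eigenfunctions on $S_j$, with $Y_{j1}>0$. After dilation by $R$ the caps converge smoothly to the unit ball of $\R^{d-1}$. Hence, with constants depending only on $d$,
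\begin{equation}\label{caps}
\mu_1\le CR^2,\qquad\mu_2-\mu_1\ge cR^2,\qquad\int_{S_j}Y_{j1}\,d\omega\ge cR^{-(d-1)/2}.
\end{equation}

We use polar coordinates $x=x_0+r\omega$ about $x_0=(2R+1,0,\dots,0)$, and define a tube, a chamber and $J$ cones by
\[
\mathscr T=(-R,R)\times\Sigma,\qquad\sB=\{r<R\}\cup\big((R,2R)\times\Sigma\big),\qquad\mathscr C_j=\{r>R,\ \omega\in S_j\}.
\]
The chamber meets the other pieces along the \emph{ports} $\Sigma_0=\{R\}\times\Sigma$ and $\Sigma_j=\{r=R,\ \omega\in S_j\}$. Let $\Omega$ be the union of all these sets and of their mirror images under $x_1\mapsto-x_1$. It is an open set with locally Lipschitz boundary.

\begin{definition}\label{D:V}
A family $U=(U_1,\dots,U_J)$ of bounded complex functions supported in $[2R,2R+X]$ is \emph{admissible} if
\[
\eta:=X^3\max_j\|U_j\|_\infty\le E .
\]
For such $U$, and with $c_d=(d-1)(d-3)/4$, we define
\[
V_U=\begin{cases}
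q(x_1)-\sigma_1&\text{in }\mathscr T,\\
0&\text{in }\sB,\\
-(\mu_1+c_d)r^{-2}-i\rho h_j+U_j(r)&\text{in }\mathscr C_j .
\end{cases}
\]
On the mirror images of $\sB$ and $\mathscr C_j$ we take the mirror image of this function, but with $U_j$ replaced by $0$. We denote by $H_U$ the operator $-\Delta+V_U$ in $L^2(\Omega)$ with Dirichlet conditions.
\end{definition}

We study the equation $(H_U+z)u=0$ in each piece. In $\mathscr C_j$, the function $r^{-(d-1)/2}f(r)Y_{j\ell}(\omega)$ is a solution if and only if
\begin{equation}\label{rad}
f''=\Big(\frac{\nu_\ell^2-1/4}{r^2}+U_j+k_j^2\Big)f,\qquad\nu_\ell=\sqrt{\mu_\ell-\mu_1+1/4}.
\end{equation}
Thus the lowest mode behaves exactly as on a half-line, while $\nu_\ell\ge cR$ for $\ell\ge2$.

\begin{lemma}\label{L:cone}
For $\zeta\in\sD_0$ and admissible $U$, the exponentially decaying solution of \eqref{rad} does not vanish at $R$. The number $m_{j\ell}(\zeta,U)=-f'(R)/f(R)$ is holomorphic in $\zeta$ and $U$, and
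\begin{equation}\label{m1}
m_{j1}(\zeta,U)=k_j+\int U_j(r)e^{-2k_j(r-R)}\,dr+O(\eta^2).
\end{equation}
Uniformly in $\ell\ge2$ one has
\begin{equation}\label{m2}
m_{j\ell}(\zeta,U)=m_{j\ell}(\zeta,0)+O(e^{-cR}),\qquad m_{j\ell}(\zeta,0)=\frac{\nu_\ell-1/2}{R}+O(\rho).
\end{equation}
\end{lemma}

\begin{proof}
We drop the indices. For $U=0$ the decaying solution is $f_0=\sqrt r\,K_\nu(kr)$. Macdonald's product formula \cite[\S13.71]{Wa}, applied to the arguments $kr$ and $\bar kr$, reads
\[
|K_\nu(kr)|^2=\frac12\int_0^\infty\exp\Big(-\frac{r^2s}2-\frac{\Re(k^2)}s\Big)K_\nu\Big(\frac{|k|^2}s\Big)\frac{ds}s,\qquad\Re k>0 .
\]
The right-hand side is positive and decreasing in $r$. So $f_0$ has no zeros, and
\begin{equation}\label{mono}
|f_0(s)/f_0(t)|^2\le s/t\qquad\text{for }s\ge t .
\end{equation}
For general $U$ we write $f=f_0v$, where
\[
v(r)=1+\int_r^\infty\!\!\int_t^\infty\frac{f_0(s)^2}{f_0(t)^2}\,U(s)v(s)\,ds\,dt .
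\]
By \eqref{mono} the integral operator has norm $O(\eta)$ on $L^\infty(R,\infty)$. The Neumann series gives a solution $v=1+O(\eta)$, holomorphic in $\zeta$ and $U$, and
\begin{equation}\label{dm}
m(\zeta,U)-m(\zeta,0)=\frac1{v(R)}\int\frac{f_0(s)^2}{f_0(R)^2}\,U(s)v(s)\,ds .
\end{equation}
If $\ell=1$, then $f_0$ is a multiple of $e^{-kr}$, and \eqref{m1} follows.

Let $\ell\ge2$. On $[R,3R]$ the function $y=|f_0|^2$ satisfies $y''\ge c^2y$, by \eqref{caps} and \eqref{rad}. Also $y(3R)\le3y(R)$. The maximum principle gives $y(2R)\le3y(R)/\cosh(cR)$. Since $U$ vanishes below $2R$, the first part of \eqref{m2} follows from \eqref{mono} and \eqref{dm}. Finally, $f_1=(r/R)^{1/2-\nu}$ solves \eqref{rad} with $U=0$ and $k=0$. Integrating the derivative of the Wronskian of $f_0$ and $f_1$, and using \eqref{mono}, we find
\[
\Big|m(\zeta,0)-\frac{\nu-1/2}R\Big|=\Big|k^2\int_R^\infty\frac{f_0f_1}{f_0(R)}\,dr\Big|\le\frac{|k|^2R}{\nu-2}\le C\rho .\qedhere
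\]
\end{proof}

In the tube, the coefficient of the $\ell$-th eigenfunction of $\Sigma$ satisfies
\begin{equation}\label{tube}
f''=(\kappa_\ell^2+q)f\quad\text{on }(-R,R),\qquad\kappa_\ell=\sqrt{\sigma_\ell-\sigma_1+z}.
\end{equation}
For $\ell=1$ this is the equation of Section \ref{S:conv}. The other modes hardly cross the tube.

\begin{lemma}\label{L:tube}
For $\ell\ge2$ the Dirichlet problem for \eqref{tube} is uniquely solvable. The matrix of the map $(f(R),f(-R))\mapsto(f'(R),-f'(-R))$ is holomorphic in $\zeta$ and equals $\kappa_\ell I+O(e^{-R})$, uniformly in $\ell$.
\end{lemma}

\begin{proof}
With $\kappa=\kappa_\ell$ we have $\Re(\kappa^2+q)\ge1$, which gives solvability and holomorphy. Also $\Re\kappa\ge\max\{1,|\kappa|/2\}$. Let $f_0=e^{\kappa(x-R)}$, and let $f=f_0+v$ be the solution with $v(\pm R)=0$. The energy estimate gives $\|v\|_{L^2}\le\|qf_0\|_{L^2}\le Ce^{-R}$. Therefore
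\[
\pm v'(\pm R)=\int_{-a}^aq\,(f_0+v)\,\frac{\sinh\kappa(R\pm x)}{\sinh2\kappa R}\,dx=O(e^{-R}).
\]
Since $\kappa e^{-2\kappa R}=O(e^{-R})$, the matrix multiplies the vector $(1,e^{-2\kappa R})$ by $\kappa$, up to an error $O(e^{-R})$. The same argument applies to $(e^{-2\kappa R},1)$.
\end{proof}

We turn to the chamber. On $\Sigma_0$ we use a real orthonormal basis of Dirichlet eigenfunctions, the first being positive. On $\Sigma_j$, $j\ge1$, we use the orthonormal basis $R^{-(d-1)/2}Y_{j\ell}$. For $u\in H^1(\sB)$ let $\tau u=(u_{j\ell})_{0\le j\le J,\,\ell\ge1}\in\ell^2$ be the coefficients of its traces on the ports. Let $e_j\in\ell^2$ be the unit vector with index $(j,1)$. We put
\[
\Lambda_{0\ell}=\sqrt{\sigma_\ell-\sigma_1},\qquad\Lambda_{j\ell}=\frac{\nu_\ell-1/2}R+\frac{d-1}{2R}\quad(j\ge1),
\]
and
\[
\fa(u,v)=\int_{\sB}\nabla u\cdot\nabla\bar v\,dx+\sum_{j,\ell}\Lambda_{j\ell}\,u_{j\ell}\,\overline{v_{j\ell}} .
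\]
Let $\mathcal H$ be the space of those $u\in H^1(\sB)$ that vanish on $\partial\sB$ off the ports and have $\fa(u,u)<\infty$. Such functions vanish on $\{r=R,\ |\omega_1|<1/2\}$ and on $(R,R+1)\times\partial\Sigma$. The Poincar\'e and trace inequalities, in the ball and in $(R,R+2)\times\Sigma$, give
\[
\|u\|_{L^2(\sB)}^2\le CR^2\fa(u,u),\qquad\|\tau u\|_{\ell^2}^2\le CR\,\fa(u,u).
\]
In particular $(\mathcal H,\fa)$ is a Hilbert space. For $|z|\le3\rho$ and $\phi\in\ell^2$ there is therefore a unique $u\in\mathcal H$ such that
\begin{equation}\label{ch}
\fa(u,v)+z\int_{\sB}u\bar v\,dx=\langle\phi,\tau v\rangle\qquad\text{for all }v\in\mathcal H .
\end{equation}
We set $G(z)\phi=\tau u$. The operator $G(z)$ is holomorphic in $z$, and
\begin{equation}\label{G}
G(z)^T=G(z),\qquad\|G(z)\|\le CR,\qquad\|G(z)-G(0)\|\le CR^3\rho .
\end{equation}
The next lemma says that the chamber connects the tube to every cone.

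\begin{lemma}\label{L:ch}
For $1\le j\le J$, the number $a_j=\langle G(0)e_0,e_j\rangle$ is real and satisfies $a_j\ge cR^{-d}$.
\end{lemma}

\begin{proof}
Let $u$ solve \eqref{ch} with $z=0$ and $\phi=e_0$. It is harmonic in $\sB$, and it is the unique minimiser of $\fa(u,u)-2u_{01}$ among the real functions in $\mathcal H$.

We first show that $u\ge0$. On each port the operator with eigenvalues $\Lambda_{j\ell}$ has the form $c'\sqrt L+c''$, where $c'>0$ and $L\ge0$ is a Dirichlet Laplacian plus a constant. By Bochner's subordination formula
\[
e^{-t\sqrt L}=\frac t{2\sqrt\pi}\int_0^\infty s^{-3/2}e^{-t^2/4s}e^{-sL}\,ds ,
\]
it generates a positivity preserving semigroup. By the Beurling--Deny criterion \cite[Theorem XIII.50]{RS}, its quadratic form does not increase when a function is replaced by its modulus. Hence $\fa(|u|,|u|)\le\fa(u,u)$. Since $|u|_{01}\ge u_{01}$, uniqueness gives $u=|u|$.

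The lowest coefficient $y(t)$ of $u(R+t,\cdot)$ satisfies $y''=\sigma_1y$ on $(0,1)$, with $y'(0)=-1$ and $y(1)\ge0$. Thus $y(1/2)\ge c$. For a nonnegative harmonic function in $(R,R+1)\times\Sigma$ that vanishes on the lateral boundary, Carleson's estimate \cite{JKe} gives $\sup_\Sigma u(R+\frac12,\cdot)\le Cu(R+\frac12,0)$. So $u(R+\frac12,0)\ge c$, and Harnack's inequality along the axis gives $u(R+2,0)\ge c$. This point lies on the sphere $r=R-1$. Harnack's inequality in the ball $\{r<R\}$ now gives
\begin{equation}\label{har}
u\ge cR^{-d}\qquad\text{on }\{r=R-1\}.
\end{equation}

It remains to reach the port $\Sigma_j$. Let $y_j(r)=\int_{S_j}uY_{j1}\,d\omega$. Since $u\ge0$ and the outer normal derivative of $Y_{j1}$ is nonpositive, Green's formula gives $\int_{S_j}\nabla_\omega u\cdot\nabla_\omega Y_{j1}\,d\omega\le\mu_1y_j$ for $r<R$. Let $\chi$ solve
\[
(r^{d-1}\chi')'=\mu_1r^{d-3}\chi\quad\text{on }[R-1,R],\qquad\chi(R-1)=0,\quad\chi'(R-1)=1 .
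\]
By \eqref{caps} we have $0\le\chi,\chi'\le C$. Testing \eqref{ch} with $\chi(r)Y_{j1}(\omega)$, extended by zero, we obtain
\begin{align*}
0&\le\int_{R-1}^R\big(y_j'\chi'+\mu_1r^{-2}y_j\chi\big)r^{d-1}dr+\Lambda_{j1}R^{d-1}y_j(R)\chi(R)\\
&=R^{d-1}\big(\chi'(R)+\Lambda_{j1}\chi(R)\big)y_j(R)-(R-1)^{d-1}y_j(R-1).
\end{align*}
Hence $y_j(R)\ge c\,y_j(R-1)$. As $a_j=R^{(d-1)/2}y_j(R)$, the lemma follows from \eqref{har} and \eqref{caps}.
\end{proof}

We can now reduce the eigenvalue problem to one scalar equation.

\begin{proposition}\label{P:F}
There is a function $F(\zeta,U)$, holomorphic in $\zeta\in\sD_0$ and in the admissible family $U$, with the following properties.
\begin{itemize}
\item[(i)] If $\zeta\in[\delta,2\delta]$ and $F(\zeta,U)=0$, then $-\rho\zeta$ is an eigenvalue of $H_U$.
\item[(ii)] Uniformly in $\zeta\in\sD_0$ and $U$,
\begin{equation}\label{F}
F(\zeta,U)=\sum_{j=1}^Ja_j^2A_j(\zeta)\int_0^XU_j(2R+s)e^{-2k_js}\,ds+O(R^3\eta^2+E^{21}).
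\end{equation}
Here the $A_j$ are holomorphic in $\sD_0$, do not depend on $U$, and satisfy $|A_j-1|\le C/R$.
\end{itemize}
\end{proposition}

\begin{proof}
We label the right and left chambers by $+$ and $-$, and identify them by reflection. Data on all the ports form a vector $\xi=(\xi_+,\xi_-)\in\ell^2\oplus\ell^2$. Set aside the lowest mode of the tube, and extend every other mode as a solution into the tube or into its cone. The normal derivatives of the extension, in the direction pointing into the chambers, have coefficients $\Lambda\xi+\mathbf D\xi$. This defines an operator $\mathbf D$, which we take to be zero on the two modes set aside.

For the mode $(j,\ell)$ of a cone the normal derivative is $m_{j\ell}+\frac{d-1}{2R}$ times the datum. Together with Lemma \ref{L:tube} this gives
\begin{equation}\label{DD}
\mathbf D=D_U\oplus D_0+O(e^{-R}),
\end{equation}
where $D_U$ is the diagonal operator with entries
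\[
0\ \text{ at }(0,1),\qquad\kappa_\ell-\Lambda_{0\ell}\ \text{ at }(0,\ell),\ \ell\ge2,\qquad m_{j\ell}(\zeta,U)-\frac{\nu_\ell-1/2}R\ \text{ at }(j,\ell),\ j\ge1 .
\]
By Lemma \ref{L:cone}, $\|\mathbf D\|\le C\sqrt\rho$. Being bounded with holomorphic entries, $\mathbf D$ is holomorphic in $(\zeta,U)$. Let $\mathbf G=G(z)\oplus G(z)$. For $\alpha=(\alpha_+,\alpha_-)\in\CC^2$ put
\begin{equation}\label{xi}
\xi=(I+\mathbf G\mathbf D)^{-1}\mathbf G(\alpha_+e_0,\alpha_-e_0),
\end{equation}
and define a $2\times2$ matrix $Z$ by $(Z\alpha)_\pm=\langle\xi_\pm,e_0\rangle$. We set
\begin{equation}\label{defF}
F=i\det\left[\begin{pmatrix}Z_{++}&Z_{+-}\\-1&0\end{pmatrix}-T_R(z)\begin{pmatrix}Z_{-+}&Z_{--}\\0&1\end{pmatrix}\right].
\end{equation}

(i) Let $\alpha\ne0$ be in the kernel of the matrix in \eqref{defF}, and let $\xi$ be given by \eqref{xi}. In the chambers let $u_\pm$ solve \eqref{ch} with $\phi=\alpha_\pm e_0-(\mathbf D\xi)_\pm$. Then $\tau u_\pm=\xi_\pm$. We extend $u_\pm$ mode by mode to a function $u$ on $\Omega$. For the lowest mode of the tube we use the solution of \eqref{tube} with Cauchy data $((Z\alpha)_-,\alpha_-)$ at $-R$. By the choice of $\alpha$, its Cauchy data at $R$ are $((Z\alpha)_+,-\alpha_+)$. In particular $u\neq0$.

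Since $z\ge E$, we have $\Re(k_j^2+U_j)\ge E/2$. The decaying solution of \eqref{rad} with $f(R)=1$ therefore satisfies
\[
\int_R^\infty\Big(|f'|^2+\Big(\frac{\mu_\ell-\mu_1}{r^2}+\frac E2\Big)|f|^2\Big)dr\le\Re m_{j\ell}\le\Lambda_{j\ell}+1 .
\]
In the same way, for $\ell\ge2$ the solutions of \eqref{tube} satisfy
\[
\int_{-R}^R\big(|f'|^2+\sigma_\ell|f|^2\big)dx\le C\Lambda_{0\ell}\big(|f(R)|^2+|f(-R)|^2\big).
\]
As $u_\pm\in\mathcal H$, the series converge in $H^1$. The traces agree on the ports and vanish on $\partial\Omega$, so $u\in H_0^1(\Omega)$. Let $v\in C_c^\infty(\Omega)$, with restrictions $v_\pm\in\mathcal H$ to the chambers. After integration by parts, the tube and the cones contribute
\[
\sum_\pm\big\langle\Lambda\xi_\pm+(\mathbf D\xi)_\pm-\alpha_\pm e_0,\ \tau v_\pm\big\rangle
\]
to $\int_\Omega\big(\nabla u\cdot\nabla\bar v+(V_U+z)u\bar v\big)$. By \eqref{ch} the chambers contribute the opposite amount. Thus $(H_U+z)u=0$.

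(ii) Let $G_U=(I+G(z)D_U)^{-1}G(z)$, and let $G_0$ be this operator for $U=0$. Then $G_U^T=G_U$ and $\|G_U\|\le CR$. By \eqref{DD},
\[
Z=\operatorname{diag}\big(e_0^TG_Ue_0,\ e_0^TG_0e_0\big)+O(R^2e^{-R}).
\]
If $Z$ were diagonal and $T_R=i\mh$, then \eqref{defF} would give exactly $F=Z_{--}-Z_{++}$. Hence, by \eqref{conv},
\[
F=e_0^T(G_0-G_U)e_0+O(R^4\rho^M),
\]
and $R^4\rho^M\le E^{21}$ by the choice of $M$. Put $\psi=G_0e_0$. The identity $G_0-G_U=G_0(D_U-D_0)G_U$, used twice, gives
\[
e_0^T(G_0-G_U)e_0=\psi^T(D_U-D_0)\psi+O\big(R^3\|D_U-D_0\|^2\big).
\]
By Lemma \ref{L:cone}, $\|D_U-D_0\|\le C(\eta+e^{-cR})$. Inserting \eqref{m1} and \eqref{m2}, and using $\|\psi\|\le CR$, we obtain \eqref{F} with
\[
A_j=a_j^{-2}\,\psi_{j1}^2\,e^{-2k_jR}.
\]
By \eqref{G} we have $\psi=G(0)e_0+O(R^2\sqrt\rho)$, and so $\psi_{j1}^2e^{-2k_jR}=a_j^2+O(R^3\sqrt\rho)$. Lemma \ref{L:ch} and \eqref{par} give $|A_j-1|\le CR^{2d+3}\sqrt\rho=C/R$.
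\end{proof}

\section{Prescribing the eigenvalues in $\Omega$}\label{S:fix}

The $j$-th term in \eqref{F} contains a Laplace transform in $k_j$, and the $j$-th term in \eqref{dec} can be written as one. Matching them gives the following result.

\begin{theorem}\label{T:dom}
Let $R$ be sufficiently large, and let $\sW\subset[\delta,5\delta/4]$ be any set of $N=\lfloor\delta^{-\beta}\rfloor$ points. There is an admissible $U$ such that $-\rho w$ is an eigenvalue of $H_U$ for every $w\in\sW$.
\end{theorem}

\begin{proof}
Let $P\in\sP$ with $\|P\|\le E^{20}$, and let $g_j$ and $\varphi_j$ be as in \eqref{dec}. For $s\ge0$ define
\[
W_j(s)=2\sqrt\rho\int_0^\infty\varphi_j(t)\,\frac{\sin(2s\sqrt{\rho t})}{\sqrt t}\,dt .
\]
We have $\int_0^3|\varphi_j|\le C\|P\|$, and $|\varphi_j(t)|\le\|P\|/t$ for $t\ge3$. So the integral converges absolutely, and $|W_j(s)|\le C(1+s)\|P\|$. Since
\[
\int_0^\infty e^{-2ks}\sin(2s\sqrt{\rho t})\,ds=\frac{\sqrt{\rho t}}{2(k^2+\rho t)},\qquad\Re k>0,
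\]
Fubini's theorem gives
\begin{equation}\label{lap}
\int_0^\infty W_j(s)e^{-2k_js}\,ds=g_j(\zeta),\qquad\zeta\in\sD_0 .
\end{equation}
We put $U_j(2R+s)=a_j^{-2}W_j(s)$ for $0\le s\le X$, and $U_j=0$ elsewhere. The family $U=U[P]$ depends linearly on $P$. It is admissible, because by Lemma \ref{L:ch}
\[
\eta\le CR^{2d}X^4\|P\|\le E^{11}.
\]
Let $t_j(\zeta)$ be the part of the integral \eqref{lap} over $(X,\infty)$. From \eqref{F}, \eqref{lap} and \eqref{dec} we get
\begin{equation}\label{split}
F(\cdot,U[P])=BP+\sum_j(A_j-1)g_j-\sum_jA_jt_j+\Phi,
\end{equation}
where $\Phi$ is holomorphic in $\sD_0$ and $|\Phi|\le CE^{21}$.

On the circle $|\zeta-\delta|=\delta/2$ we have $\Re(k_j^2)\ge E/2$, and hence $2\Re k_j\ge\sqrt E$. Therefore, on that circle,
\[
|t_j|\le C\|P\|\int_X^\infty(1+s)e^{-s\sqrt E}\,ds\le CE^{-3}e^{-E^{-3/2}}\|P\| .
\]
We apply $\Pi$ to \eqref{split}. We estimate the terms $A_jt_j$ by \eqref{Pi2}, noting that $N\le1/E$, and the other errors by \eqref{Pi1}. This gives
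\[
\big\|P-\Pi F(\cdot,U[P])\big\|\le C\Big(\frac{J^3}R+J^2E^{-3}e^{C/E-E^{-3/2}}\Big)\|P\|+CJ^2E^{21}.
\]
Since $J=O(\log R)$, the right-hand side is at most $E^{20}$ for large $R$. The continuous map $P\mapsto P-\Pi F(\cdot,U[P])$ thus sends the ball $\|P\|\le E^{20}$ of the finite-dimensional space $\sP$ into itself. By Brouwer's theorem it has a fixed point. There $\Pi F(\cdot,U[P])=0$, which means that $F(\cdot,U[P])$ vanishes on $\sW$. Proposition \ref{P:F}(i) completes the proof.
\end{proof}

\section{The counterexample in the whole space}\label{S:main}

It remains to replace the Dirichlet walls by a large positive potential, and to cut off at infinity. Neither step increases the right-hand side of \eqref{F1}.

\begin{lemma}\label{L:app}
Let $\Omega\subset\R^d$ be open with locally Lipschitz boundary. Let $V\in L^\infty(\Omega)$, and suppose that $W=(\Re V)_-$ has bounded support. There exist $V_m\in C_c^\infty(\R^d)$ with $\|(\Re V_m)_-\|_{L^p}\le\|W\|_{L^p}$ for $1\le p\le\infty$, and with the following property. If $\lambda$ is a Dirichlet eigenvalue of $-\Delta+V$ in $\Omega$ and $\Re\lambda<0$, then every neighbourhood of $\lambda$ contains an eigenvalue of $-\Delta+V_m$ in $L^2(\R^d)$ for all large $m$.
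\end{lemma}

\begin{proof}
Extend $V$ and $W$ by zero. Let $W_m\ge0$ be mollifications of $W$. By cutting off and mollifying $V+W$, we obtain uniformly bounded $\tilde V_m\in C_c^\infty$ with $\Re\tilde V_m\ge0$ and $\tilde V_m\to V+W$ a.e. Choose $0\le Q_m\in C_c^\infty(\R^d\setminus\overline\Omega)$ tending to $+\infty$ locally uniformly outside $\overline\Omega$. We put $V_m=\tilde V_m+Q_m-W_m$. Then $(\Re V_m)_-\le W_m$, which gives the bound on the norms.

For $\Re z>0$ let $\mathcal R_m(z)=(-\Delta+\tilde V_m+Q_m+z)^{-1}$. Let $\mathcal R(z)$ be the inverse of $-\Delta+V+W+z$ with Dirichlet conditions in $\Omega$, extended by zero. The real part of the energy identity shows that $\mathcal R_m(z):H^{-1}\to H^1$ is bounded uniformly in $m$ and locally uniformly in $z$. It also shows that $\int Q_m|\mathcal R_m(z)f|^2$ is bounded. Any weak limit point of $\mathcal R_m(z)f$ in $H^1$ thus vanishes a.e.\ outside $\Omega$, and so belongs to $H_0^1(\Omega)$. Testing with $C_c^\infty(\Omega)$ identifies it with $\mathcal R(z)f$.

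Let $\chi$ be the indicator of a ball containing the supports of $W$ and of all the $W_m$. By Rellich's theorem $\chi\mathcal R_m\chi\to\chi\mathcal R\chi$ in operator norm, and these operators are compact. The self-adjoint multiplication operators $W_m$ converge strongly to $W$. Hence
\[
\mathcal K_m(z):=\chi\mathcal R_m(z)W_m\ \longrightarrow\ \mathcal K(z):=\chi\mathcal R(z)W
\]
in norm, and locally uniformly in $z$ by Vitali's theorem. The operator $I-\mathcal K_m(z)$ fails to be invertible exactly when $-z$ is an eigenvalue of $-\Delta+V_m$. The same holds for $I-\mathcal K(z)$ and the Dirichlet operator.

Since $\mathcal K(z)\to0$ as $z\to+\infty$, the analytic Fredholm theorem shows that $I-\mathcal K$ is invertible on every small circle about $-\lambda$. On such a circle $(I-\mathcal K_m)^{-1}$ is uniformly bounded for large $m$. Suppose that, for infinitely many $m$, it existed in the whole disc. By the maximum principle these inverses would be uniformly bounded at $-\lambda$, and $I-\mathcal K(-\lambda)$ would be invertible. This is a contradiction.
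\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{T:main}
Let $d\ge2$. There is a constant $C_d$ with the following property. Given $0<\ve<1$, for every sufficiently small $E>0$ and every open set $\mathscr U\subset\CC$ containing $[-E,-E/2]$, there exists $V\in C_c^\infty(\R^d;\CC)$ such that
\[
(\Re V)_-\le C_d,\qquad\int_{\R^d}(\Re V)_-^{d/2}\,dx\le E^{-\ve},
\]
and $-\Delta+V$ has at least $E^{-1+\ve}$ distinct eigenvalues in $\mathscr U$.
\end{theorem}

\begin{proof}
Choose $\beta$ and $n$ with $\beta(1-1/n)>1-\ve$. In particular $1/n<\ve$. Given a small $E$, define $R$ by \eqref{par}, and take $U$ from Theorem \ref{T:dom}. Since $\delta=E^{1-1/n}$, the operator $H_U+E/4$ has $N\ge E^{-1+\ve}$ distinct eigenvalues in $[-E,-3E/4]$.

Let $W=(\Re V_U+E/4)_-$. It vanishes in the chambers, and it is at most $1+\sigma_1$ in the tube. In the cones, \eqref{caps} and $|U_j|\le E/8$ give
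\[
W\le\big(CR^2r^{-2}-E/8\big)_+ ,
\]
with $C$ depending only on $d$. So $W\le C_d$, and $W$ vanishes for $r\ge CR/\sqrt E$. Each cap has measure $O(R^{1-d})$, and hence
\[
\int_\Omega W^{d/2}\,dx\le CR+CJR\log(1/E)\le R^2\le E^{-1/n}\le E^{-\ve}.
\]
We apply Lemma \ref{L:app} to $V_U+E/4$, with disjoint neighbourhoods in $\mathscr U$ of the $N$ eigenvalues, and take $V=V_m$ with $m$ large.
\end{proof}

\begin{corollary}\label{C:main}
Let $d\ge2$, $\gamma\ge0$ and $\varkappa>0$. Each of the inequalities \eqref{F1} and \eqref{F2} holds for all $V\in C_c^\infty(\R^d;\CC)$, with some finite constant, if and only if $\gamma\ge1$. For $\gamma<1$ they remain false if the right-hand side is replaced by
\begin{equation}\label{any}
C\big(1+\|(\Re V)_-\|_{L^{d/2}}+\|(\Re V)_-\|_{L^\infty}\big)^{s},
\end{equation}
for any $C,s>0$.
\end{corollary}

\begin{proof}
The case $\gamma\ge1$ is \cite{FLLS}. Let $\gamma<1$. In Theorem \ref{T:main} take
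\[
\mathscr U=\{\Re\lambda<-E/4,\ |\Im\lambda|<-\varkappa\Re\lambda\}.
\]
Both left-hand sides are then at least $4^{-\gamma}E^{\gamma-1+\ve}$, while \eqref{any} is $O(E^{-s\ve})$. If $(s+1)\ve<1-\gamma$, the quotient tends to infinity as $E\to0$. The right-hand sides of \eqref{F1} and \eqref{F2} are bounded by \eqref{any} with $s=\gamma+d/2$ and a suitable $C$.
\end{proof}

We end with the limits of the method. It needs a growing number of disjoint cones, so it does not decide \eqref{F1} for $d=1$ and $1/2\le\gamma<1$. It also gives no control of $\int|V|^{\gamma+d/2}$, so we make no claim about the estimates of \cite{FLLS} that have $|V|$ in the right-hand side.

\end{document}
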